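# Low-Temperature Laws for the Density and Excitations of Dipolar Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar droplets owe their stability to fluctuations and therefore respond to temperatures far below the condensation temperature. Öztürk, Aybar and Oktel found, with a Gaussian ansatz and simulations, that heating favors the droplet and can raise its axial frequency. They replaced the thermal term of the generalized Gross-Pitaevskii (GP) equation by a $T^2$ fit. Here we keep the full Bose integral, use no ansatz, and derive the exact leading low-temperature behavior of that equation. A bound mode of a self-bound droplet shifts as $T^{3/2+s}$, up to an explicit logarithm. The exponent $s=\sqrt{1-\hbar\omega/|\mu|}$ depends on the mode but not on the infrared cutoff parameter. In a harmonic trap with lowest frequency $\omega_0<\omega$, the shift scales as $T^{5/2}|\ln T|^{\omega/\omega_0-1/2}$. We calculate both coefficients and show that, for the Dy and Er parameters, they are positive unless the tail amplitude of the mode vanishes identically. The widths shrink as $T^{5/2}$, again up to logarithms, and the self-binding threshold drops as $T^{3/2}$.

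## I. Introduction

A Bose gas that would collapse in mean-field theory can be stabilized by the Lee-Huang-Yang (LHY) energy [1]. The resulting droplets have been observed with Dy and Er, both in traps and in free space [2]. Their zero-temperature modes are known from variational methods, Bogoliubov-de Gennes (BdG) calculations and sum rules [3]. In free space the bound modes lie below the emission threshold $|\mu|$, where $\mu<0$ is the chemical potential.

Aybar and Oktel [4] derived a thermal term for the generalized GP equation from Hartree-Fock-Bogoliubov theory in the local density approximation (LDA). They fitted it by a multiple of $T^2/\sqrt n$, with $n$ the condensate density. Öztürk, Aybar and Oktel [5] used the fit to calculate widths and oscillation frequencies, and it remains in use [6]. In their Gaussian calculation every small thermal shift is proportional to $T^2$ by construction.

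Sánchez-Baena and collaborators [7,8] kept the Bose integral in numerical work and showed that it acts as a focusing nonlinearity. Thermal mode shifts of droplets in mixtures have been studied numerically and variationally [9]. For trapped contact gases there are perturbative theories of the shifts [10,11], and Ref. [10] stresses the role of the condensate boundary. We know of no determination of the true low-temperature laws for droplets.

In this paper we derive these laws. The thermal term acts mainly at and beyond an edge where $gn=k_BT$, with $g$ the contact coupling. As $T$ falls, this edge moves into the tail of the droplet. A collective mode decays more slowly than the condensate, so its shift is set by the two decay rates. With $\ell=\ln(gn_{\max}/k_BT)$, we find

$$
\delta\omega\propto
\begin{cases}
T^{3/2+s}\,\ell^{2s},\quad s=\sqrt{1-\hbar\omega/|\mu|}, & \text{self-bound},\\[2pt]
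T^{5/2}\,\ell^{\,\omega/\omega_0-1/2}, & \text{trapped, }\omega>\omega_0 .
\end{cases}\tag{1}
$$

The derivation applies to any strictly stable droplet with inversion symmetry, at any atom number. It keeps the kinetic energy and the full dipolar interaction.

Section II establishes the properties of the thermal term. Section III treats the density and the binding threshold, and Section IV the oscillation frequencies. Section V discusses the experiments and the limitations of the results.

## II. The modified Gross-Pitaevskii equation and its thermal term

We study

$$
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+U+V|\Psi|^2+\gamma|\Psi|^3+\Theta(|\Psi|^2)\Big]\Psi \tag{2}
$$

at fixed condensate number $N$. The operator $V$ is the convolution with Fourier multiplier $gf$, where $g=4\pi\hbar^2a_s/M$ and $f=1+\epsilon_{dd}(3\cos^2\vartheta_k-1)$. The LHY coefficient $\gamma>0$ is arbitrary. Either $U=0$, or $U=\frac M2\sum_i\omega_i^2x_i^2$ with $\omega_0=\min_i\omega_i>0$. As in Refs. [4,5], the Hartree potential of the depleted atoms is omitted. The thermal term is [4]

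$$
\Theta(n)=\int\!\frac{d^3k}{(2\pi)^3}\,gf\,\frac{\varepsilon_k}{E_k}\,b\Big(\frac{E_k}{k_BT}\Big),\qquad E_k=\sqrt{\varepsilon_k(\varepsilon_k+2gnf)}, \tag{3}
$$

with $\varepsilon_k=\hbar^2k^2/2M$ and $b(x)=1/(e^x-1)$.

For $\epsilon_{dd}>1$ the imaginary energies must be removed. We allow two prescriptions.

**(a)** Keep the modes with $\varepsilon_k>Q_c\,gn$. Here $Q_c$ is any bounded function of direction for which $Q_c+2\min(f,0)$ has a positive lower bound. References [4,5] take $Q_c=\pi^2/4$.

**(b)** Use no cutoff and drop the directions with $f<0$. This is the thermal counterpart of keeping the real part of the LHY coefficient.

Let $\lambda=\sqrt{2\pi\hbar^2/Mk_BT}$, $\tau=k_BT/g$ and $y=\sqrt{n/\tau}$. In terms of $z=E_k/gn$ and $Q=\varepsilon_k/gn=\sqrt{z^2+f^2}-f$, Eq. (3) becomes

$$
\Theta=\frac{g}{\lambda^3}h(y),\qquad h(y)=\frac{2y^3}{\sqrt\pi}\int_0^\infty\!\rho(z)\,b(y^2z)\,dz,\qquad \rho(z)=\Big\langle\frac{fQ^{3/2}}{Q+f}\Big\rangle . \tag{4}
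$$

The brackets denote the average over directions, with discarded modes counted as zero.

At large $z$ we have $\rho=\bar f\sqrt z+O(z^{-1/2})$, where $\bar f=1$ in case (a) and $\bar f=\langle\max(f,0)\rangle$ in case (b). At small $z$ we have $\rho=O(z^2)$. In case (a) this holds because $\rho$ vanishes near zero. In case (b) it follows from $Q\le\min(z,z^2/2f)$, since $f$ vanishes at most quadratically in $\cos\vartheta_k$.

Now use $|x^jb^{(j)}(x)|\le Ce^{-x/2}/x$ for $j\le2$. The bound $|\rho|\le Cz^2$ gives $(y\partial_y)^jh=O(y^{-3})$. The part $\bar f\sqrt z$ of $\rho$ contributes the constant $\bar f\zeta(3/2)$ to $h$. The remainder $\rho_1$ satisfies $\int|\rho_1|\,dz/z<\infty$, so it contributes $O(y)$ to each $(y\partial_y)^jh$. Hence

$$
h(0)=\bar f\zeta(\tfrac32),\qquad |h|+|yh'|\le \frac{C}{(1+y)^{3}},\qquad |h'|+|yh''|\le C . \tag{5}
$$

The amplitudes below involve the Mellin transform of $h$. For $0<s\le1$,

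$$
m(s)\equiv2\int_0^\infty h\,y^{2s-1}dy=\frac{2}{\sqrt\pi}\,\Gamma(s+\tfrac32)\,\zeta(s+\tfrac32)\,J(s), \tag{6}
$$

$$
J(s)=\int_0^\infty\frac{\rho\,dz}{z^{s+3/2}}=\Big\langle f\int_{Q_c}^\infty\frac{Q^{1/4-s/2}\,dQ}{(Q+2f)^{5/4+s/2}}\Big\rangle . \tag{7}
$$

In case (b), $Q_c=0$ and the integral is a beta function:

$$
J(s)=2^{-s}\,\mathrm B(\tfrac54-\tfrac s2,\,s)\,\langle f^{1-s}\rangle>0 . \tag{8}
$$

In case (a) the sign is less obvious, because the softest modes have $f<0$. We show that $J(s)>0$ for $Q_c=\pi^2/4$ and $0\le\epsilon_{dd}\le7/4$. At $s=1$ the integral over $Q$ is elementary, so

$$
G(z)\equiv\int_z^\infty\frac{\rho(z')\,dz'}{z'^{5/2}}=\frac23\Big\langle1-\Big(1+\frac{2f}{Q_1}\Big)^{-3/4}\Big\rangle ,
$$

where $Q_1=\max(Q_c,\sqrt{z^2+f^2}-f)$. We have $J(1)=G(0)$ and, for $s<1$, $J(s)=(1-s)\int_0^\infty z^{-s}G\,dz$. It therefore suffices to prove $G>0$.

Put $Q_0=\max(Q_c,z)$. For either sign of $f$ one has $f/Q_1\ge f/Q_0$. Jensen's inequality then gives

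$$
G\ge\tfrac23\big[1-I(2/Q_0)^{3/4}\big],\qquad I(c)=\langle(1+cf)^{-1}\rangle .
$$

The function $I$ is convex in $c$ and $I(0)=1$, so we only need $I(8/\pi^2)<1$. That quantity is convex in $\epsilon_{dd}$ and is below one at $\epsilon_{dd}=0$. At $\epsilon_{dd}=7/4$ it equals

$$
\frac{\arctan\sqrt{c_2/c_1}}{\sqrt{c_1c_2}}\approx\frac{1.276}{1.292}<1,\qquad c_1=1-\frac6{\pi^2},\quad c_2=\frac{42}{\pi^2}.
$$

This proves the claim. The range covers $a_s\ge75a_0$ for Dy and $a_s\ge38a_0$ for Er, which includes the transitions studied in Ref. [5].

We also define

$$
P=\int_0^\infty\Theta\,dn=m(1)\,\frac{k_BT}{\lambda^3}. \tag{9}
$$

If no modes are discarded, Eq. (8) gives $m(1)=\zeta(5/2)$. Thus $P$ plays the role of the pressure of the surrounding thermal cloud.

## III. Calculation of the density profiles

We set $\hbar=2M=1$ and restore units in the results. The notation $O(T^{c-})$ means $O(T^{c-\delta})$ for every $\delta>0$. The sign $\simeq$ means equality as $T\to0$, up to terms of smaller order than the displayed powers of $T$ and $\ell$.

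Let $\psi>0$ be a zero-temperature stationary state in the Sobolev space $H^2$, even under $\mathbf x\to-\mathbf x$, and put $n=\psi^2$. In a trap, the $H^2$ norm is understood to include $\|U\psi\|_2$. Then $L\psi=0$, where

$$
L=-\nabla^2+U+W-\mu,\qquad W=Vn+\gamma\psi^3 .
$$

The second variation of the energy is $L+2X$, with $X\phi=\psi V(\psi\phi)+\frac32\gamma\psi^3\phi$.

We assume that the droplet is **strictly stable**. By this we mean that $L+2X$ has a positive lower bound on even functions orthogonal to $\psi$, and that $\mu<0$ if $U=0$. This admits metastable droplets and excludes spinodal points. (Existence of minimizers is treated in Ref. [12].) Let $\mathcal R$ be the inverse of $L+2X$ projected on that subspace, with $\mathcal R\psi=0$. The derivative $\psi_N=\partial\psi/\partial N$ obeys $(L+2X)\psi_N=(\partial_N\mu)\psi$ and $2\int\psi\psi_N=1$.

We use the maximum principle repeatedly. Outside a ball, where the potential is positive, a solution that vanishes at infinity is bounded by a multiple of any positive barrier function whose image under the operator dominates the source.

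Since $V$ is bounded on $H^2$, we have $W\to0$ and $X\phi=o(\psi)$ at infinity for every $\phi\in H^2$. An exponential barrier and elliptic regularity show that $\psi$ is a Schwartz function with exponential decay. The dipolar field of a Schwartz function is $O(r^{-3})$ with all its derivatives, so the same holds for $W$.

By Eq. (5), $|\Theta|+|n\Theta'|\le C\tau^{3/2}(\sqrt\tau/\psi)^{c}$ for $0\le c\le3$. Every positive power of $\psi$ is integrable. Therefore

$$
\int(|\Theta|+|n\Theta'|)\,\psi^{c}=O(T^{(3+c)/2-})\quad(0<c\le3),\qquad \|\Theta\psi\|_2=O(T^{2-}). \tag{10}
$$

*The heated state.* Write $\psi_T=\psi+\phi$, with chemical potential $\mu+\nu$. The stationary equation and the normalization read

$$
(L+2X)\phi-\nu\psi=-\Theta(\psi_T^2)\psi_T+\mathcal N(\phi,\nu),\qquad 2\!\int\!\psi\phi=-\!\int\!\phi^2 ,
$$

where $\mathcal N$ is of second order. Strict stability makes the left-hand sides an invertible map of $(\phi,\nu)$. By Eq. (5), $\Theta(\psi_T^2)\psi_T$ is Lipschitz in $\psi_T$ with constant $O(T^{3/2})$. The contraction mapping theorem gives a unique small even solution, with $\|\phi\|_{H^2}+|\nu|=O(T^{2-})$.

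Inserting this bound on the right, and projecting on $\psi_N$ to find $\nu$, we obtain

$$
\phi=-\mathcal R(\Theta\psi)+O(T^{7/2-}),\qquad \nu=2\!\int\!\Theta\psi\psi_N+O(T^{7/2-}). \tag{11}
$$

From here on, $\Theta$ is evaluated at the zero-temperature density.

By uniqueness, $\psi_T$ has the symmetries of $\psi$. It is an eigenfunction of a small perturbation of $L$ with eigenvalue near the isolated ground level, so it is positive. It decays exponentially, uniformly in $T$. For an even, polynomially bounded function $a(\mathbf x)$ it follows that

$$
\delta\!\int\! a\,n=-2\int\Theta\,\psi\,\chi_a+O(T^{7/2-}),\qquad \chi_a=\mathcal R(a\psi). \tag{12}
$$

Projecting the equation for $\chi_a$ on $\psi_N$ fixes its Lagrange multiplier. At large $r$ this gives

$$
L\chi_a=\Big[a-\!\int\! a\,\partial_Nn+o(1)\Big]\psi . \tag{13}
$$

We will solve this asymptotically with the identity

$$
L(w\psi)=-(\nabla^2w+2\nabla\ln\psi\cdot\nabla w)\,\psi . \tag{14}
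$$

*Self-bound droplets.* The following tail argument is standard (cf. Ref. [13]). Suppose that $\Phi$ vanishes at infinity and $(-\nabla^2+k^2+W)\Phi=S$, with $S=O(e^{-k'r})$ and $k'>k>0$. At large $r$ the functions $(1\mp r^{-1/2})e^{-kr}/r$ are a supersolution and a subsolution, respectively. Hence $\Phi=O(e^{-kr}/r)$. The Yukawa Green function gives

$$
re^{kr}\Phi(\mathbf x)=\int\frac{r\,e^{k(r-|\mathbf x-\mathbf x'|)}}{4\pi|\mathbf x-\mathbf x'|}\,(S-W\Phi)(\mathbf x')\,d^3x' .
$$

Here $|S-W\Phi|\le Ce^{-kr'}(1+r')^{-4}$. The region $|\mathbf x-\mathbf x'|<r/2$ contributes $O(1/r)$, and dominated convergence applies elsewhere. Thus $re^{kr}\Phi$ tends uniformly to a continuous function of direction. The same argument applies after one differentiation. With $\kappa=\sqrt{2M|\mu|}/\hbar$, we conclude that

$$
\psi=[A(\hat{\mathbf x})+o(1)]\frac{e^{-\kappa r}}{r},\qquad \nabla\ln\psi=-\kappa\hat{\mathbf x}+o(1). \tag{15}
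$$

The subsolution shows that $A>0$.

Define $r_T=\ell/2\kappa$ and $\mathcal V_T=4\pi r_T^3/3$. Let $q$ be piecewise continuous with $|q(y)|\le C(1+y)^{-3}$. Let $w$ be locally bounded, with $w=[w_\infty(\hat{\mathbf x})+o(1)]\,r^{c-2}e^{-2s\kappa r}$ for some $c\ge0$ and $0<s\le1$. Then

$$
\int q(y)\,w\,d^3x\simeq\frac{(\tau r_T^2)^s\,r_T^{c}}{\kappa}\int_0^\infty\! q\,y^{2s-1}dy\int\! d\Omega\,\frac{w_\infty}{A^{2s}} . \tag{16}
$$

To prove this, define $r_*$ on each ray by $A^2e^{-2\kappa r_*}=\tau r_*^2$, and set $r=r_*+t$. Then $r_*/r_T\to1$, $y\to e^{-\kappa t}$, and $e^{-2s\kappa r_*}=(\tau r_*^2/A^2)^s$. The rescaled integrand is bounded by $Ce^{-(3-2s)\kappa|t|}$ for $t<0$ and by $C(1+t)^ce^{-2s\kappa t}$ for $t>0$. Dominated convergence gives Eq. (16).

Equations (14) and (15) imply $L(r\psi)=[2\kappa+o(1)]\psi$ and $L(rx_i^2\psi)=[6\kappa x_i^2+o(r^2)]\psi$. Comparison with Eq. (13) yields

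$$
\frac{\chi_a}{\psi}=-\frac{r}{2\kappa}\int a\,\partial_Nn+o(r)\quad(a\text{ of compact support}),\qquad \frac{\chi_{x_i^2}}{\psi}=\frac{rx_i^2}{6\kappa}+o(r^3).
$$

The remainders are controlled by the barriers $(\delta\,r+C_\delta)\psi$ and $(\delta\,r^3+C_\delta)\psi$, with $\delta>0$ arbitrary. Equations (12) and (16), with $s=1$, now give

$$
\delta\!\int\! a\,n\simeq\frac{3P\mathcal V_T}{2|\mu|}\int a\,\partial_Nn,\qquad N\,\delta\langle x_i^2\rangle\simeq-\frac{P\mathcal V_T\,r_T^2}{6|\mu|}. \tag{17}
$$

In any fixed region, the heated droplet looks like a cold droplet with $3P\mathcal V_T/2|\mu|\propto T^{5/2}\ell^3$ additional atoms. For $P>0$ all its widths decrease.

The binding threshold responds more strongly. The free energy $\mathcal F$ is the zero-temperature energy plus $\int d^3x\int_0^{|\Psi|^2}\Theta\,dn'$. The inner integral is bounded by $C\tau^{3/2}\min(|\Psi|^2,\tau)$. The droplet therefore has $\mathcal F=E(N)+O(T^{5/2-})$, locally uniformly in $N$.

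A condensate dispersed to zero density has $\mathcal F=N\Theta(0)$, and other dilute states do no better at this order. Indeed, for small $\|\nabla\Psi\|_2$, Eq. (5) and the Gagliardo-Nirenberg inequality give

$$
\mathcal F-N\Theta(0)\ge\tfrac12\|\nabla\Psi\|_2^2-C\tau\|\nabla\Psi\|_2^{3/2}\ge-C'\tau^4 .
$$

Let the strictly stable branch pass through $E(N_c)=0$. Equating the two free energies and using $E'=\mu$, we find

$$
\frac{N_c(T)}{N_c(0)}=1-\frac{\bar f\,\zeta(3/2)\,g}{\lambda^3|\mu|}+O(T^{5/2-}). \tag{18}
$$

For every cutoff of type (a), $\bar f=1$. The threshold falls because atoms inside the droplet avoid the exchange energy of the thermal cloud.

*Trapped droplets.* Define $Z=\sum_iM\omega_ix_i^2/\hbar$ and $\mathcal D=\sum_i\omega_ix_i\partial_i$. For $r\ge1$, define $\sigma(\mathbf x)$ by requiring that $\mathbf e=(e^{-\omega_i\sigma}x_i)_i$ be a unit vector, and put $\sigma=0$ for $r<1$. For $r>1$ we have $\mathcal D\sigma=1$ and $e^{\omega_0\sigma}\le r$. The first two derivatives of $\sigma$ are $O(e^{-\omega_0\sigma})$.

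The function $\Phi=e^{Z/2}\psi$ satisfies

$$
(-\nabla^2+\mathcal D-\alpha)\Phi=S,\qquad \alpha=\mu-\tfrac12\textstyle\sum_i\omega_i,\quad S=-W\Phi . \tag{19}
$$

The barriers $e^{-Z/2}e^{\alpha\sigma}(1\mp e^{-\omega_0\sigma/2})$ for $\psi$ place $\Phi$ between two positive multiples of $e^{\alpha\sigma}$. Interior elliptic estimates on balls of radius $1/r$ give $\nabla^j\Phi=O(r^je^{\alpha\sigma})$. Hence $\nabla^jS=O(e^{[\alpha-(3-j)\omega_0]\sigma})$ for $j\le2$.

To improve these bounds, let $\mathcal P_t=e^{t(\nabla^2-\mathcal D)}$. By Mehler's formula, $\mathcal P_t\Phi$ is a Gaussian average of $\Phi$, of bounded variance, about the point $(e^{-\omega_it}x_i)_i$. Equation (19) implies

$$
\Phi=e^{\alpha t_1}\mathcal P_{t_1}\Phi+\int_0^{t_1}e^{\alpha t}\mathcal P_tS\,dt .
$$

Differentiate $j=1$ or $2$ times, and then set $t_1=\sigma(\mathbf x)$. Moving the derivatives through $\mathcal P_t$ gives a factor of at most $e^{-j\omega_0t}$. Since $\sigma$ is Lipschitz, $\mathcal P_te^{c\sigma}\le Ce^{c(\sigma-t)}$ for $t\le\sigma$. Both terms are therefore $O(e^{(\alpha-\omega_0)\sigma})$. Inserting this in Eq. (19) and integrating along the flow of $\mathcal D$, we get

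$$
|\nabla\Phi|+|(\mathcal D-\alpha)\Phi|=O(e^{(\alpha-\omega_0)\sigma}),\qquad \Phi=e^{\alpha\sigma}[A(\mathbf e)+o(1)], \tag{20}
$$

with $A$ continuous and positive.

Along a ray, $\ln n=-Z+O(\ln r)$ and $d\ln n/dZ\to-1$. Suppose that $|w|\le C(1+r)^c$ with $c\geq0$, and that $w(\Lambda\mathbf x)/\Lambda^c\to w_\infty(\mathbf x)$ as $\Lambda\to\infty$, locally uniformly for $\mathbf x\ne0$. Since $y^2q(y)$ decays exponentially in $|\ln y|$, dominated convergence gives the analogue of Eq. (16):

$$
\int q(y)\,n\,w\,d^3x\simeq2\tau\int_0^\infty\! q\,y\,dy\int\delta(Z-\ell)\,w_\infty\,d^3x . \tag{21}
$$

The right-hand side is of order $\tau\,\ell^{(c+1)/2}$.

By Eqs. (14) and (20), $L(x_i^2\psi)=[2\omega_ix_i^2+O(r)]\psi$. The barrier $(\delta\,r^2+C_\delta)\psi$ then gives $\chi_{x_i^2}=[x_i^2/2\omega_i+o(r^2)]\psi$. Thus

$$
N\,\delta\langle x_i^2\rangle\simeq-\frac{P\,\mathcal V_T}{2M\omega_i^2}\propto T^{5/2}\ell^{3/2}, \tag{22}
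$$

where $\mathcal V_T$ is now the volume of the ellipsoid $Z<\ell$.

## IV. Oscillation frequencies at low temperature

Linearizing Eq. (2) at $T=0$ with $\delta\Psi=e^{-i\mu t}(ue^{-i\omega t}+ve^{i\omega t})$ gives the BdG equations

$$
(L-\omega)u=-Xp,\qquad (L+\omega)v=-Xp,\qquad p=u+v . \tag{23}
$$

We take $u$ and $v$ real, of definite parity, with $\int(u^2-v^2)=1$. We assume that $\omega>0$ is simple within its symmetry class, and that $\omega<|\mu|$ if $U=0$. The eigenvalue is then isolated. Like $\psi$, the amplitudes are Schwartz functions, so $Xp/\psi=O(r^{-3})$ with all derivatives.

At finite temperature, $\psi$ is replaced by $\psi_T$. The operator $L$ also gains the term $\Theta-\nu$, and $X$ gains $n\Theta'$. The whole perturbation has operator norm $O(T^{3/2})$. Perturbation theory for a simple isolated eigenvalue [14] gives

$$
\delta\omega=\int(u^2+v^2)\,\delta L+\int p\,\delta X\,p+O(T^3).
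$$

By Eq. (5), evaluating $\Theta$ and $n\Theta'$ at $\psi$ instead of $\psi_T$ costs $O(T\|\phi\|_\infty)=O(T^{3-})$. The terms linear in $\phi$ sum to $\int F\phi$, where

$$
F=2\psi V(u^2+v^2)+2pV(\psi p)+3\gamma\psi^2\big(u^2+v^2+\tfrac32p^2\big).
$$

Using Eq. (11), we obtain

$$
\hbar\,\delta\omega=\int\Big[\Theta\,(u^2+v^2-\psi\chi)+n\Theta'\,p^2\Big]d^3x+O(T^{3-}), \tag{24}
$$

with $\chi=\mathcal RF+2\psi_N\int(u^2+v^2)$. The function $\chi$ is independent of $T$ and obeys $L\chi=F+O(\psi)$. Equation (24) holds with or without a trap, and needs only zero-temperature input.

*Self-bound droplets.* The decay rate in the equation for $u$ is $s\kappa$, where

$$
s=\sqrt{1-\hbar\omega/|\mu|}\in(0,1).
$$

The source $Xp=O(\psi)$ decays faster than this. The argument leading to Eq. (15) therefore gives

$$
u=[B(\hat{\mathbf x})+o(1)]\,\frac{e^{-s\kappa r}}{r}.
$$

The barrier $\psi$ gives $v=O(\psi)$, and the barrier $e^{-s\kappa r}$ gives $\chi=O(e^{-s\kappa r})$. Hence $uv$, $v^2$ and $\psi\chi$ are $O(\psi^c)$ for every $c<1+s$. By Eq. (10),

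$$
\hbar\,\delta\omega=\int\frac{d(n\Theta)}{dn}\,u^2\,d^3x+O(T^{2+s/2-}). \tag{25}
$$

We apply Eq. (16) with $w=u^2$ and $q=h+yh'/2$. An integration by parts gives $2\int q\,y^{2s-1}dy=(1-s)m(s)$. The remainder in Eq. (25) is of higher order because $s<1$. We arrive at

$$
\boxed{\;\hbar\,\delta\omega\simeq(1-s)\,m(s)\,\frac{g}{2\kappa\lambda^3}\left(\frac{k_BT\,\ell^2}{4g\kappa^2}\right)^{s}\int d\Omega\,\frac{B^2}{A^{2s}}\;} \tag{26}
$$

This is the first line of Eq. (1). The exponent $3/2+s$ runs from $5/2$ for slow modes to $3/2$ at the emission threshold. In the cases where Section II shows $m(s)>0$, heating raises the frequency of every such mode with $B\not\equiv0$.

Equation (16), with $q$ a step function, puts the result in a more transparent form:

$$
\hbar\,\delta\omega\simeq s(1-s)\,m(s)\,\frac{g}{\lambda^3}\int_{gn<k_BT}u^2\,d^3x . \tag{27}
$$

As $s\to0$, the prefactor tends to $\Theta(0)$. A weakly bound mode is thus shifted by the exchange energy of the thermal cloud, multiplied by its weight outside the edge.

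The $T^2$ fit cannot reproduce this behavior. Inserted formally in Eq. (25), it produces $\int u^2/\psi$, which diverges for $\hbar\omega\ge\frac34|\mu|$ when $B\not\equiv0$.

Equation (2) lets the thermal occupations follow the density instantly. The exponent is unchanged under the opposite assumption, that they stay frozen during the oscillation. In that case $n\Theta'$ is replaced by the integral (3) with the additional factor

$$
n\,\frac{\partial_n^2E_k}{\partial_nE_k}=-\frac{f}{Q+2f}.
$$

This factor is bounded and is $O(1/z)$ at large $z$, so the bounds in Eq. (5) and the derivation still apply. Only the Mellin coefficient changes. For prescription (b), the beta integral shows that $1-s$ in Eq. (26) becomes $5/(5+2s)$, which is again positive.

*Trapped droplets.* Let $\beta=\omega/\omega_0>1$. The function $e^{Z/2}u$ satisfies Eq. (19) with $\alpha$ replaced by $\alpha+\omega$ and with the additional source $-e^{Z/2}Xp$. This source obeys the bounds used above. Equation (20) therefore holds for $e^{Z/2}u$, with an angular amplitude $B(\mathbf e)$ of either sign. The ratio $Y=u/\psi$ satisfies

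$$
Y=e^{\omega\sigma}[(B/A)(\mathbf e)+o(1)]=O(r^\beta),\qquad \mathcal DY=\omega Y+o(r^\beta).
$$

Let $\mathbf x_0$ be the projection of $\mathbf x$ on the axes with $\omega_i=\omega_0$. The definition of $\sigma$ gives $e^{\omega_0\sigma(\Lambda\mathbf x)}/\Lambda\to|\mathbf x_0|$, and $\mathbf e\to\hat{\mathbf x}_0$ if $\mathbf x_0\neq0$. Consequently, locally uniformly,

$$
Y(\Lambda\mathbf x)/\Lambda^\beta\to Y_\infty(\mathbf x)=|\mathbf x_0|^\beta\,(B/A)(\hat{\mathbf x}_0),\qquad \mathcal DY_\infty=\omega Y_\infty .
$$

For the other terms of Eq. (24) we use

$$
L\,e^{-Z/2+(\alpha+c)\sigma}=[c+o(1)]\,e^{-Z/2+(\alpha+c)\sigma}.
$$

Since $\omega>\omega_0$, the choice $c=-\omega_0$ provides a barrier for $v$, and $c=\omega-\omega_0$ provides one for $\chi$. Hence $|uv|+v^2+\psi|\chi|\le Cn(1+r)^{\beta-1}$. By Eq. (21), these terms contribute $O(T^{5/2}\ell^{\beta/2})$.

In the remaining integral $\int(n\Theta)'u^2$, the leading order of Eq. (21) cancels, because $\int_0^\infty(n\Theta)'dn=0$. To extract the next order, set $K=1+\mathcal DZ$. Equation (20) gives $\mathcal D\ln n=-K+1+2\alpha+o(1)$. An integration by parts then yields

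$$
\int(n\Theta)'u^2=\int n\Theta\,\Big(\mathcal D+\sum_i\omega_i\Big)\frac{Y^2}{K}+\int n(n\Theta)'\,[1+2\alpha+o(1)]\frac{Y^2}{K}.
$$

Equation (21) applies to both integrals with $c=2\beta-2$. The second is $o(T^{5/2}\ell^{\beta-1/2})$ by the same cancellation. The first is asymptotic to

$$
P\!\int\!\delta(Z-\ell)\Big(\mathcal D+\sum_i\omega_i\Big)\frac{Y_\infty^2}{\mathcal DZ}\,d^3x=P\,\frac{d}{d\ell}\int\delta(Z-\ell)\,Y_\infty^2\,d^3x .
$$

The last integral is proportional to $\ell^{\beta+1/2}$. Since $\beta-\frac12>\beta/2$, this term dominates, and

$$
\boxed{\;\hbar\,\delta\omega\simeq\Big(\frac{\omega}{\omega_0}+\frac12\Big)\,P\;\ell^{\,\omega/\omega_0-1/2}\int\delta(Z-1)\,Y_\infty^2\,d^3x\;} \tag{28}
$$

This is the second line of Eq. (1). It covers pancake, spherical and cigar traps, and the shift is positive when $P>0$ and $Y_\infty\not\equiv0$.

## V. Relevance for experiments

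Equations (17), (18), (22), (26) and (28) give an analytic basis, at low temperature, for the trends reported in Ref. [5]. Heating favors binding, narrows the droplet and raises its frequencies. The three effects follow different powers of $T$, which a single $T^2$ coefficient cannot describe. The cutoff parameter enters the thermal term only through the amplitude $m(s)$. The exponents are fixed by the measurable ratios $\hbar\omega/|\mu|$ and $\omega/\omega_0$.

The overall scale is $\zeta(3/2)g/\lambda^3=2\zeta(3/2)(a_s/\lambda)k_BT$. For $^{164}$Dy with $a_s=88a_0$ at 100 nK, this corresponds to about 120 Hz. Equation (27) indicates that modes close to the emission threshold receive the largest share of it. They are the natural candidates for thermometry.

The results have several limitations. They are statements about Eq. (2), which describes a droplet immersed in its thermal cloud and contains no damping. The omitted Hartree field of the depleted atoms can add other powers of $T$. Cutoffs fixed by the system size, as in Ref. [7], are not covered. Strict stability and simplicity of the mode are assumptions. We have also not excluded that a particular mode has a vanishing tail amplitude, in which case its shift is of smaller order.

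The temperature range in which Eq. (2) describes the real gas can only be estimated. For a self-bound droplet, the LDA at the edge requires $k_BT\gg|\mu|$, while the asymptotic laws require $k_BT\ll gn_{\max}$. In a long, large droplet the energy density is $-\frac12(\epsilon_{dd}-1)gn^2+\frac25\gamma n^{5/2}$. Zero pressure then gives $gn/|\mu|=6/(\epsilon_{dd}-1)$. This is about 12 for Dy at $88a_0$ and 19 for Er at $50a_0$, and it grows as $\epsilon_{dd}\to1$. In so modest a window the logarithms will not have reached their asymptotic form, and Eq. (24) is the appropriate expression for comparison with data.

The window can be much wider in symmetric Bose mixtures [1]. If only the stiff Bogoliubov branch is kept in the thermal term, as it is in the LHY term, our derivation applies with $V$ a negative constant, $f=1$ and no cutoff. The ratio $gn_{\max}/|\mu|$ can then be increased without changing the dimensionless droplet, by reducing the residual mean-field attraction. Such mixtures may offer the cleanest test of the exponent $3/2+s$.
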